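\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\sO}{\mathscr O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
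\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\title{Flatness of pure centralizers via transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cotner's flatness theorem for centralizers of pure sections of a reductive group scheme, or of its Lie algebra, over a reduced base. The proof consists of two applications of Hensel's lemma to a transversal subscheme, together with a dimension count. It uses neither the Bala--Carter theorem nor a Springer isomorphism. It also gives the relative Jordan decomposition under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Consider a reductive group scheme $G$ over a scheme $S$, and a section $x$ of either $G$ or $\fg=\Lie G$. We are concerned with the flatness of the centralizer $Z_G(x)$. Following \cite{Cotner}, we call $x$ \textit{pure} if the fibers of $Z_G(x)$ have locally constant dimension. We say that $x$ has \textit{pure semisimple part} if the centralizers of the semisimple parts of its geometric fibers have locally constant dimension. A pure section of $G$ is \textit{strongly pure} if the latter centralizers are all connected. Our standing hypothesis is the following.
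\begin{equation}\label{hyp}
\text{Each $\chara k(s)$ is good for $G_s$, and $|\pi_1(\sD(G))|$ is invertible on $S$.}\tag{$*$}
\end{equation}
We give a new proof of the main theorem of \cite{Cotner}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Suppose that $S$ is reduced and that $G$ satisfies \eqref{hyp}. Let $x$ be a pure section of $\fg$ or a strongly pure section of $G$, and suppose that $x$ has pure semisimple part. Then $Z_G(x)$ is $S$-flat and $Z_G(x)/Z(G)$ is $S$-smooth.
\end{theorem}

The nilpotent case was first considered by McNinch \cite{McNinch}. Booher \cite{Booher} found a gap in that argument and treated classical groups. Hardesty \cite{Hardesty} proved the nilpotent case over a complete discrete valuation ring, for groups with geometrically standard fibers, by comparing component groups. Cotner's proof of the full theorem has three main parts: a relative Jordan decomposition built from one for matrices, instability parabolics over the base built from Bala--Carter data, and the integral Springer isomorphism of \cite{CotnerSpringer}.\smallskip

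The work closest to ours is that of Achar, Hardesty and Riche \cite[\S 3]{AHR}. They sketch a second proof of Hardesty's theorem in mixed characteristic, using an integral Slodowy slice through the given nilpotent section $X$. Such a slice requires a cocharacter adapted to $X$ \textit{over the base}, and finding one is a substantial part of the problem; compare \cite[Lems.\ 5.1 and 5.2]{Cotner}. We also use a slice, but we center it at an auxiliary section built from the special fiber of $X$ alone. Purity then forces $X$ to be conjugate to the center, so no cocharacter adapted to $X$ is needed in advance.\smallskip

A similar transversality argument gives the relative Jordan decomposition. The next result is \cite[Thm.\ 1.2]{Cotner} without its assumptions of purity, strong purity, and non-torsion characteristic.

\begin{theorem}[Corollary~\ref{cor:jordan}]\label{thm:intro-jordan}
Suppose that $S$ is normal and integral, and let $x$ be a section of $G$ or $\fg$ with pure semisimple part. If the Jordan decomposition of the generic fiber of $x$ is rational over the function field of $S$, then it extends uniquely over $S$, and the extension is the Jordan decomposition on every fiber.
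\end{theorem}

\subsection{Outline of the proof}

The valuative criterion of flatness reduces Theorem~\ref{thm:intro-main} to the case of a valuation ring $A$ with algebraically closed fraction field. There are then three steps.
\begin{enumerate}
\item Let $L\subset G$ lift the centralizer of the semisimple part of the special fiber of $x$. By Hensel's lemma, $x$ can be conjugated into $L$ or $\Lie L$, where its semisimple part is central. This reduces us to unipotent and nilpotent sections (Proposition~\ref{prop:jordan}).
\item An unramified equivariant map changes stabilizers only by an open immersion. This reduces us to a nilpotent section $X$ for a group with a perfect trace form (Proposition~\ref{prop:unipotent}).
\item The scheme of elements which conjugate $X$ into a suitable slice is smooth. By purity, the generic orbit of $X$ meets the slice in a finite set. This set is $\bG_m$-stable, so it consists of the center of the slice. Hence the smooth scheme is a translate of $Z_G(X)$ (Proposition~\ref{prop:nilpotent}).
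\end{enumerate}

The order of these reductions follows \cite{Cotner}, and the individual tools are old. Step (1) is a form of Harish-Chandra descent. The map in step (2) is the quasi-logarithm of Bardsley--Richardson \cite{BR} and Kazhdan--Varshavsky \cite[\S 1.8]{KV}. The slices go back to Slodowy \cite{Slodowy} and Spaltenstein \cite{Spaltenstein}. Moving a $p$-adic element into a slice is a technique of Waldspurger and DeBacker in large residue characteristic; see \cite[\S 5]{DeBacker}.\smallskip

Apart from the valuative criterion and basic structure theory, we quote three results: Steinberg's description of semisimple centralizers, the Kempf--Rousseau theory of unstable vectors, and the nondegeneracy of the Killing form of an exceptional group in good characteristic. All three are statements over a field. No result of \cite{Cotner} or \cite{CotnerSpringer} is used.

\subsection{Notation and conventions}

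Reductive groups and group schemes have connected fibers, and we use their basic theory \cite{SGA3, Conrad} freely. Finite free modules are identified with affine spaces. A prime $p$ is \textit{good} for a root system $\Phi$ if $\bZ\Phi/\bZ\Psi$ has no $p$-torsion for every closed subsystem $\Psi$. In that case $\bZ\Phi^\vee/\bZ\Psi^\vee$ has no $p$-torsion either \cite[I, 4.3--4.4]{SS}. Characteristic $0$ is always good.\smallskip

Throughout, $M$ denotes either $G$ (the \textit{group case}) or $\fg$ (the \textit{Lie algebra case}), and $g\cdot y$ denotes the adjoint action on $M$. For $x\in M(S)$, let $C_G(x)$ be the stabilizer of $x$ in $G/Z(G)$. The map $Z_G(x)\to C_G(x)$ is a $Z(G)$-torsor, so $C_G(x)=Z_G(x)/Z(G)$.\smallskip

For a point $y$ of $M$, we let $\delta(y)$ be the endomorphism $\Ad(y)-1$, resp.\ $\ad(y)$, of $\fg$. If $t$ is a point of a split maximal torus $T$, resp.\ of $\Lie T$, then $\delta(t)$ acts on the root space $\fg_\alpha$ by a scalar $\delta_\alpha(t)$, namely $\alpha(t)-1$, resp.\ $\mathrm d\alpha(t)$. If $y$ is a geometric point, then $d(y)$ is the dimension of its centralizer and $e(y)$ is the dimension of the centralizer of its semisimple part.\smallskip

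The letter $A$ always denotes a valuation ring whose fraction field $K$ is algebraically closed. Its residue field is $k$, and $s$ and $\eta$ are the closed and generic points of $\Spec A$. Monic polynomials over $A$ split into linear factors, so $A$ is henselian and $k$ is algebraically closed. Thus reductive $A$-group schemes are split, and every $k$-point of a smooth $A$-scheme lifts to an $A$-point (Hensel's lemma).

\section{Preliminaries over a field}

In this section $G$ is a reductive group over an algebraically closed field $k$.

\subsection{Semisimple elements}

We recall the following standard facts.

\begin{theorem}\label{thm:steinberg}
Let $T\subset G$ be a maximal torus, and suppose that the semisimple part $t$ of $y\in M(k)$ lies in $T$, resp.\ $\Lie T$.
\begin{enumerate}
\item The group $Z_G(t)^0$ is reductive, with roots the $\alpha$ such that $\delta_\alpha(t)=0$ \cite[Lems.\ 2.14 and 3.7]{Steinberg}. The element $y$ lies in $Z_G(t)^0$ \cite[11.12]{Borel}, resp.\ in $\Lie Z_G(t)^0=\ker\ad(t)$.
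\item In the Lie algebra case, $Z_G(t)$ is connected if \eqref{hyp} holds \cite[Thm.\ 3.14]{Steinberg}.
\end{enumerate}
\end{theorem}

The semisimple part of $\delta(y)$ is $\delta(t)$, so (1) shows that
\begin{equation}\label{eq:e}
e(y)=\text{the algebraic multiplicity of $0$ as an eigenvalue of $\delta(y)$.}
\end{equation}

\subsection{Nilpotent elements}

A cocharacter $\tau$ of $G$ defines a grading $\fg=\bigoplus_i\fg(i)$. It also defines a parabolic subgroup $P(\tau)$ with Lie algebra $\fg({\geq}0)$, whose unipotent radical $U(\tau)$ has Lie algebra $\fg({>}0)$.

\begin{theorem}[Kempf, Rousseau, Ramanan--Ramanathan]\label{thm:kempf}
Let $X\in\fg$ be nonzero and nilpotent. There exist a cocharacter $\tau$, an integer $m>0$, and $X_m\in\fg(m)$ such that $X\in X_m+\fg({>}m)$ and $Z_G(X_m)(k)\subset P(\tau)(k)$.
\end{theorem}

Indeed, $X$ is an unstable vector, so it has an optimal cocharacter $\tau$ \cite[Thm.\ 3.4]{Kempf}. By \cite[Prop.\ 1.9]{RR}, $P(\tau)$ is also the optimal parabolic of the lowest weight component $X_m$ of $X$. It therefore contains the stabilizer of $X_m$ \cite[Cor.\ 3.5]{Kempf}.

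\begin{definition}
A representation $\rho\colon G\to\GL_n$ of a reductive group scheme over a ring is \textit{nondegenerate} if the form $(Y,Z)\mapsto\tr(\mathrm d\rho(Y)\,\mathrm d\rho(Z))$ on $\fg$ is perfect. In this case $\mathrm d\rho$ identifies $\fg$ with a direct summand of $\gl_n$, and the orthogonal projection $\pr\colon\gl_n\to\fg$ is $G$-equivariant.
\end{definition}

The next lemma is known. The proof of (1) is Richardson's \cite{Richardson}, and the proof of (2) is in the spirit of Premet \cite{Premet} and Tsujii \cite{Tsujii}.

\begin{lemma}\label{lem:field}
Suppose that $G$ has a nondegenerate representation, and let $X\in\fg$.
\begin{enumerate}
\item The group $Z_G(X)$ is smooth.
\item If $X$ is nilpotent, then there exist a cocharacter $\tau$ and an integer $m>0$ such that $X\in\fg(m)$ and $\fg({>}0)\subset[\fg,X]$. In particular, the orbit of $X$ is stable under scaling by $k^\times$.
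\end{enumerate}
\end{lemma}

\begin{proof}
Centralizers in $\GL_n$ are open in linear spaces, hence smooth, so the $\GL_n$-orbit of $X$ has tangent space $[\gl_n,X]$ at $X$. The tangent space of the $G$-orbit thus lies in $\fg\cap[\gl_n,X]$. Applying $\pr$ shows that this intersection is $[\fg,X]$. Hence $d(X)\geq\dim\ker\ad(X)=\dim\Lie Z_G(X)$, which proves (1).\smallskip

For (2), if $X=0$ take $\tau=1$ and $m=1$. Otherwise take $\tau$ and $X_m$ as in Theorem~\ref{thm:kempf}. By (1) we have $\ker\ad(X_m)\subset\fg({\geq}0)$, and passing to orthogonal complements gives $\fg({>}0)\subset[\fg,X_m]$. Since $X_m$ is homogeneous, it follows that $[\fg({>}0),X_m]=\fg({>}m)$. So the $U(\tau)$-orbit of $X_m$ is dense in $X_m+\fg({>}m)$. Orbits of unipotent groups on affine varieties are closed \cite[4.10]{Borel}, so $X=v\cdot X_m$ for some $v\in U(\tau)(k)$. The cocharacter $v\tau v^{-1}$ has the required properties.
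\end{proof}

\section{Jordan decomposition over a valuation ring}

In this section there is no restriction on the characteristic.

\begin{prop}\label{prop:jordan}
Let $G$ be a reductive $A$-group scheme with maximal torus $T$ and root system $\Phi$, and let $x\in M(A)$ satisfy $e(x_s)=e(x_\eta)$. After replacing $x$ by a $G(A)$-conjugate, there is a reductive subgroup scheme $L\supset T$, whose roots form a closed subsystem $\Psi\subset\Phi$, and a Borel subgroup $T\ltimes U$ of $L$, with the following properties.
\begin{enumerate}
\item We have $x=tu$ with $t\in Z(L)(A)$ and $u\in U(A)$, resp.\ $x=t+u$ with $t\in\Lie Z(L)$ and $u\in\Lie U$. This is the Jordan decomposition on every fiber.
\item The subgroup $Z_L(u)=Z_L(x)$ is open in $Z_G(x)$. It contains the special fiber of $Z_G(x)$ if $Z_{G_s}(t_s)$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
Since $G(A)\to G(k)$ is surjective, we may assume that the semisimple part $t_0$ of $x_s$ lies in $T_s$, resp.\ $\Lie T_s$. The set $\Psi=\{\alpha\in\Phi:\delta_\alpha(t_0)=0\}$ is closed and symmetric, so it is the root system of a reductive subgroup scheme $L\supset T$ \cite[Exp.\ XXII, 5.4.7, 5.10.1]{SGA3}. By Theorem~\ref{thm:steinberg}(1) we have $L_s=Z_{G_s}(t_0)^0$.\smallskip

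Put $\fl=\Lie L$. Let $N$ be the open subscheme of $L$, resp.\ $\fl$, consisting of those $y$ for which $\delta(y)$ is invertible on $\fg/\fl$. It is $L$-stable, and it contains $x_s$. Consider the map
\[
\mu\colon G\times N\to M,\qquad(g,y)\mapsto g\cdot y.
\]
On geometric fibers, its differential at $(1,y)$ has image $\delta(y)\fg+\fl=\fg$. By equivariance $\mu$ is smooth, and its relative dimension is that of $L$. The same therefore holds for the $A$-scheme
\[
E_x=\mu^{-1}(x)\cong\{g\in G: g^{-1}\cdot x\in N\}.
\]
By Hensel's lemma, $1\in E_x(k)$ lifts to some $g\in E_x(A)$. Replacing $x$ by $g^{-1}\cdot x$, we may assume that $x\in N(A)$.\smallskip

Fix a Borel subgroup $B=T\ltimes U$ of $L$. The element $x_\eta$ is $L(K)$-conjugate into $B_\eta$, resp.\ $\Lie B_\eta$ \cite[11.10, 14.25]{Borel}, and $L(K)=L(A)B(K)$ because $L/B$ is proper. After conjugating by $L(A)$, which fixes $t_0$, we may therefore write $x=tu$, resp.\ $x=t+u$, with $t$ in $T(A)$, resp.\ $\Lie T$, and $u$ in $U(A)$, resp.\ $\Lie U$.\smallskip

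We have $e(x_\eta)=e(x_s)=\rk\fl$, and $\delta(x_\eta)$ is invertible on $(\fg/\fl)_\eta$. By \eqref{eq:e}, $\delta(x_\eta)$ is nilpotent on $\fl_\eta$. Its eigenvalues there include $\delta_\alpha(t)$ for each $\alpha\in\Psi$, so these all vanish. Thus $t$ lies in $Z(L)$, resp.\ $\Lie Z(L)$. This proves (1), and it shows that $t_s=t_0$ and $Z_L(x)=Z_L(u)$.\smallskip

Now that $x\in N(A)$, both $L$ and $Z_G(x)$ are contained in $E_x$. The inclusion $L\to E_x$ is an immersion of smooth $A$-schemes of the same relative dimension, so it is open. Hence $Z_L(x)=L\cap Z_G(x)$ is open in $Z_G(x)$. Finally, every $k$-point of $Z_G(x)$ centralizes $t_0$, so it lies in $L$ if $Z_{G_s}(t_0)$ is connected.
\end{proof}

The following corollary is not needed for Theorem~\ref{thm:intro-main}.

\begin{cor}\label{cor:jordan}
Let $G$ be reductive over a normal integral scheme $S$ with function field $F$, and let $x\in M(S)$ have pure semisimple part. If the semisimple part $t$ of $x_{\overline F}$ lies in $M(F)$, then $t\in M(S)$, and $t$ is the semisimple part of $x$ on every fiber.
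\end{cor}

\begin{proof}
We may assume that $S=\Spec R$. Let $A$ run over the valuation rings of $\overline F$ containing $R$. By Proposition~\ref{prop:jordan}(1), $t$ lies in each $M(A)$ and specializes to the semisimple part of the special fiber of $x_A$. Since $R$ is normal, it is the intersection of the rings $A\cap F$ \cite[Thm.\ 10.4]{Matsumura}, so $t\in M(R)$. Every point of $S$ is the center of some $A$, which gives the last claim.
\end{proof}

\section{Smoothness of centralizers}

\subsection{Nilpotent sections}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:nilpotent}
Let $G$ be a reductive $A$-group scheme with a nondegenerate representation. If $X\in\fg$ is fiberwise nilpotent and $d(X_s)=d(X_\eta)$, then $Z_G(X)$ is smooth.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:field}(2) to $X_s$. After conjugating $X$, we may assume that the resulting cocharacter $\tau$ takes values in the special fiber of a split maximal torus of $G$. Then $\tau$ extends over $A$ and grades $\fg$. Choose any lift $Y\in\fg(m)$ of $X_s$. The subspace $[\fg_s,X_s]$ is graded and contains $\fg_s({>}0)$, so there is a graded direct summand $V\subset\fg({\leq}0)$ with
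\[
\fg_s=[\fg_s,X_s]\oplus V_s.
\]
By Lemma~\ref{lem:field}(1), $\rk V=\dim\ker\ad(X_s)=d(X_s)$. Put $\Sigma=Y+V$. The $\bG_m$-action
\[
a*y=a^m\,\tau(a)^{-1}\cdot y
\]
fixes $Y$ and has positive weights on $V$, so it contracts $\Sigma$ to $Y$.\smallskip

The locus of $y\in\Sigma$ at which $[\fg,y]+V=\fg$ is open and $\bG_m$-stable. It contains $Y_s=X_s$, hence the section $Y$, hence all of $\Sigma$. So the action map $G\times\Sigma\to\fg$ is smooth of relative dimension $\rk V$. Its fiber over $X$,
\[
E=\{g\in G:g^{-1}\cdot X\in\Sigma\},
\]
is therefore $A$-smooth of relative dimension $d(X_s)$.\smallskip

We claim that the map $f\colon E\to\Sigma$, $g\mapsto g^{-1}\cdot X$, is constant with value $Y$. The nonempty fibers of $f$ over points of $\Sigma(K)$ are cosets of $Z_G(X)_\eta$. They have dimension $d(X_\eta)=d(X_s)=\dim E_\eta$, so there are only finitely many of them. In other words,
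\[
f(E(K))=(G(K)\cdot X_\eta)\cap\Sigma(K)
\]
is a finite set. This set is stable under the action $*$, since the orbit of $X_\eta$ is stable under scaling by Lemma~\ref{lem:field}(2). As $\bG_m$ is connected, the set consists of fixed points, and the only fixed point in $\Sigma(K)$ is $Y_\eta$. Thus $f=Y$ on $E(K)$. Since $E$ is $A$-flat with reduced generic fiber, the claim follows.\smallskip

Consequently $E=\{g\in G: g\cdot Y=X\}$ as schemes. By Hensel's lemma, $1\in E(k)$ lifts to some $g_0\in E(A)$, and then $Z_G(X)=Eg_0^{-1}$ is smooth.
\end{proof}

\subsection{Unipotent sections and change of group}

We next remove the assumption on representations and treat the group case at the same time.

\begin{lemma}\label{lem:unramified}
Let $H$ be an $A$-group scheme, and let $f\colon W\to W'$ be an $H$-equivariant morphism of finitely presented $A$-schemes. If $f$ is unramified along $w\in W(A)$, then $\Stab_H(w)$ is open in $\Stab_H(f(w))$.
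\end{lemma}

\begin{proof}
The section $w$ lands in the unramified locus of the $A$-scheme $f^{-1}(f(w))$, so it is an open immersion into $f^{-1}(f(w))$. Its preimage under the map $\Stab_H(f(w))\to f^{-1}(f(w))$, $h\mapsto h\cdot w$, is $\Stab_H(w)$.
\end{proof}

\begin{prop}\label{prop:unipotent}
Let $G$ be a reductive $A$-group scheme satisfying \eqref{hyp}, and let $U$ be the unipotent radical of a Borel subgroup. If $u$ is a section of $U$ or of $\Lie U$ with $d(u_s)=d(u_\eta)$, then $C_G(u)$ is smooth.
\end{prop}

\begin{proof}
Let $\widetilde G$ be the universal cover of $\sD(G)$. By \eqref{hyp}, the natural map $\pi\colon\widetilde G\to G$ has \'etale kernel. Write $\widetilde G$ as a product of simple factors, and let $G'\supset\widetilde G$ be obtained by enlarging each factor $\SL_n$ to $\GL_n$. The groups $G$, $\widetilde G$ and $G'$ have a common adjoint group $H$.\smallskip

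The group $G'$ has a nondegenerate representation $\rho$, namely the direct sum of the following representations of its factors. For $\GL_n$ take the standard one. In types B, C, D take the natural one; here $2\in A^\times$, so the matrix algebra is the orthogonal direct sum of its skew-adjoint and self-adjoint parts. In the exceptional types take the adjoint one, as the Killing form is nondegenerate in good characteristic \cite[I, 4.8, 5.3]{SS}. Put $\lambda(g)=\pr(\rho(g)-1)$. In the group case and the Lie algebra case, respectively, we have $H$-equivariant maps
\[
G\xleftarrow{\ \pi\ }\widetilde G\xrightarrow{\ \lambda\ }\fg',
\qquad\qquad
\fg\xleftarrow{\ \mathrm d\pi\ }\widetilde\fg\hookrightarrow\fg'.
\]
All four maps preserve the identity sections. They are unramified along these sections, since $\mathrm d\pi$ is injective on fibers and the differential of $\lambda$ at $1$ is the inclusion $\widetilde\fg\subset\fg'$.\smallskip

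The map $\pi$ identifies $U$ with the unipotent radical $\widetilde U$ of a Borel subgroup of $\widetilde G$. So $u$ lifts to a section $\widetilde u$ of $\widetilde U$, resp.\ $\Lie\widetilde U$. Let $X\in\fg'$ be the image of $\widetilde u$. A strictly dominant cocharacter contracts $\widetilde u$ to the identity section, and hence contracts $X$ to $0$. Thus $X$ is fiberwise nilpotent. Moreover, the maps above are unramified along $\widetilde u$, because their unramified loci are open and $H$-stable.\smallskip

By Lemma~\ref{lem:unramified}, the group $C=\Stab_H(\widetilde u)$ is open in both $C_G(u)$ and $C_{G'}(X)$. These three groups therefore have the same fiber dimensions, so $d(X_s)=d(X_\eta)$. By Proposition~\ref{prop:nilpotent}, $Z_{G'}(X)$ is smooth. Hence so are $C_{G'}(X)$ and its open subscheme $C$.\smallskip

It remains to see that $C$ contains every geometric point of $C_G(u)$. In the Lie algebra case this holds because $\mathrm d\pi$ is injective on fibers. In the group case it holds because $\ker\pi$ consists of central semisimple elements, so that $\pi$ is injective on unipotent elements.
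\end{proof}

\subsection{Arbitrary sections over a reduced base}

We first combine Propositions~\ref{prop:jordan} and \ref{prop:unipotent}.

\begin{prop}\label{prop:valuation}
Let $G$ be a reductive $A$-group scheme satisfying \eqref{hyp}, and let $x\in M(A)$ satisfy $d(x_s)=d(x_\eta)$ and $e(x_s)=e(x_\eta)$. In the group case, assume that the semisimple part of $x_s$ has connected centralizer. Then $C_G(x)$ is $A$-smooth at every point of its special fiber.
\end{prop}

\begin{proof}
Conjugate $x$ and take $L$, $\Psi$, $t$, $u$ as in Proposition~\ref{prop:jordan}. The group $Z_{G_s}(t_s)$ is connected, by assumption or by Theorem~\ref{thm:steinberg}(2). So $Z_L(u)/Z(G)$ is an open subscheme of $C_G(x)$ containing its special fiber, and it suffices to show that $Z_L(u)/Z(G)$ is smooth.\smallskip

We check that $L$ satisfies \eqref{hyp} and that $Z(L)/Z(G)$ is smooth. This is automatic if $\chara k=0$, so suppose $\chara k=p>0$. Closed subsystems of $\Psi$ are closed in $\Phi$, so $p$ is good for $L$. The order of $\pi_1(\sD(L))$ is that of the torsion subgroup of $X_*(T)/\bZ\Psi^\vee$. This quotient is an extension of $X_*(T)/\bZ\Phi^\vee$ by $\bZ\Phi^\vee/\bZ\Psi^\vee$, and by \eqref{hyp} neither has $p$-torsion. Finally, $Z(L)/Z(G)$ is diagonalizable with character group $\bZ\Phi/\bZ\Psi$, which has no $p$-torsion.\smallskip

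Since $Z_L(u)$ is an open subgroup of $Z_G(x)$, its special and generic fibers have the same dimension. Proposition~\ref{prop:unipotent}, applied to $L$, shows that $C_L(u)$ is smooth. Hence so is $Z_L(u)/Z(G)$, which is a $Z(L)/Z(G)$-torsor over $C_L(u)$.
\end{proof}

We will use the valuative criterion of flatness \cite[IV$_3$, 11.8.1]{EGA} in the following form. Let $C\to S_0$ be of finite type, with $S_0$ reduced and noetherian, and let $y\in S_0$. Suppose that for every local homomorphism from $\sO_{S_0,y}$ to a discrete valuation ring $R$, the scheme $C_R$ is $R$-flat along its special fiber. Then $C$ is $S_0$-flat at every point over $y$.

\begin{theorem}\label{thm:main}
Let $G$ be a reductive group scheme satisfying \eqref{hyp} over a reduced scheme $S$. Let $x\in M(S)$ be pure with pure semisimple part, and in the group case assume that $x$ is strongly pure. Then $C_G(x)=Z_G(x)/Z(G)$ is smooth and $Z_G(x)$ is flat.
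\end{theorem}

\begin{proof}
Since $Z(G)$ is flat, it suffices to prove that $C_G(x)$ is smooth. This is \'etale-local on $S$. So we may assume that $d$ and $e$ are constant on the fibers of $x$, and that $G$ is pulled back from a split group $\bG$ over $\bZ[1/n]$, where $n$ is the product of $|\pi_1(\sD(\bG))|$ and the bad primes for $\bG$. Let $\bM$ be $\bG$, resp.\ $\Lie\bG$.\smallskip

The functions $d$ and $e$ on $\bM$ are upper semicontinuous. For $d$ this is Chevalley's theorem \cite[IV$_3$, 13.1.3]{EGA}, applied along the identity section of the universal centralizer, and for $e$ it follows from \eqref{eq:e}. The locus in $\bM$ where they take the same values as on $x$ is therefore locally closed. Give it the reduced structure and call it $S_0$. Since $S$ is reduced, $x\colon S\to\bM$ factors through $S_0$. Thus $C_G(x)$ is a base change of $C=C_{\bG}(x_0)$, where $x_0\in\bM(S_0)$ is the inclusion. It suffices to show that $C\to S_0$ is smooth at all points over each $y$ in the image of $S$.\smallskip

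Let $\sO_{S_0,y}\to R$ be a local homomorphism to a discrete valuation ring, and let $A$ be a valuation ring dominating $R$ in an algebraic closure of the fraction field of $R$. The pullback of $x_0$ to $A$ satisfies the hypotheses of Proposition~\ref{prop:valuation}, so $C_A$ is smooth along its special fiber. As $A$ is faithfully flat over $R$, the same is true of $C_R$. By the valuative criterion, $C$ is flat at all points over $y$. Taking $R=k(y)[\![z]\!]$ shows that the fiber $C_y$ is smooth. Hence $C\to S_0$ is smooth at all points over $y$.
\end{proof}

\end{document}
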